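# Diffusion on Metric Graphs with General Coefficients and Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit necessary and sufficient condition for a diffusion operator on a metric graph to generate an analytic semigroup on a weighted $L^p$-space, $1\le p\le\infty$. The weight is arbitrary, and the coefficients may be rough, degenerate or unbounded. The condition is a Muckenhoupt type inequality for piecewise linear functions. It applies to intervals, to all finite graphs, and to infinite graphs without short edges. On an arbitrary metric tree we prove that diffusion is analytic on $L^1$ if and only if mean exit times from small sets are controlled by principal eigenvalues.

## 1. Introduction

The abstract Cauchy problem
$$\text{(ACP)}\qquad \dot x(t)=Gx(t),\quad t\ge0,\qquad x(0)=x_0,$$
on a Banach space $X$ has the smoothing properties of a parabolic equation when $G$ generates an analytic semigroup [EN, Sect. II.4.a]. Engel and Kramar Fijavž [EK] proved this on $L^p$, $1\le p<\infty$, for second order operators on finite metric graphs with very general vertex conditions. They solve the wave equation first, and they assume Lipschitz continuous, uniformly elliptic coefficients. Here we determine what diffusion itself requires of the coefficients and of the space $X$.

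The simplest case is $X=C[0,1]$ and $G=a(\cdot)\frac{d^2}{ds^2}$, with the Ventcel conditions $Gf(0)=Gf(1)=0$ and any continuous $a:(0,1)\to(0,\infty)$. Write $d_J$ for the distance to the endpoints of an interval $J\Subset(0,1)$. Our main result, Theorem 2.3, shows that $G$ generates an analytic semigroup if and only if there are $K,\delta>0$ such that
$$\int_J d_J(s)\,\frac{ds}{a(s)}\le K\sup_{r>0}\ r\int_{\{s\in J:\,d_J(s)\ge r\}}\frac{ds}{a(s)}\tag{1.1}$$
whenever the supremum is at most $\delta$.

Generation of contraction semigroups by one-dimensional diffusion operators was settled by Feller [Fe]; see also [CT]. Analyticity is automatic on $L^p$ of the symmetrizing measure for $1<p<\infty$ [St], and it extends to $L^1$ under Gaussian estimates [Ou]. For spaces of continuous functions there are sufficient conditions [An, CM, Me], [EN, Sect. VI.4], and counterexamples [MP]. Power type coefficients and weights are treated in [LV, MNS]. On graphs, see [HM] for the role of the vertex conditions and [BGM] for infinitely many edges. To our knowledge, no criterion for general coefficients was known, even on one interval with the supremum norm.

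The present approach

- gives a necessary and sufficient condition for every $p$ and every weight,
- needs no ellipticity, continuity, doubling property or kernel estimate,
- covers drifts, singular endpoints and masses in the vertices,
- shows that analyticity survives bounded measurable changes of all coefficients,
- decides analyticity on $L^1$ for all locally finite trees, and for finite graphs with the generalized node conditions of [EK, Sect. 3].

The proof rests on two pointwise inequalities. Lemma 2.4 bounds the complex resolvent from above by positive operators, using Kato's inequality and Picone's identity. Lemma 2.6 bounds the modulus of its kernel from below. We combine them with Hardy's inequality [Mu], as is done for real resolvents in [CS], and with a domination theorem of Glück [Gl]. The comparison of exit times with eigenvalues is familiar from the torsion function [BC] and from the cutoff phenomenon for Markov chains on paths and trees [DS, DLP, BHP]. The latter suggested the criterion for $p=1$.

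Section 2 contains the main theorem and its proof, and Section 3 the applications. The appendix states the external results on which the proof relies.

## 2. Generation of analytic semigroups

### 2.1. The setup

**Assumption 2.1.** We are given

1. a connected, locally finite metric graph $\Gamma$ without loops. Its edges are open intervals with length element $ds$. At least one end of each edge is attached to a vertex. An end which is not attached does not belong to $\Gamma$ and may be at infinite distance;
2. a positive Radon measure $m$ on $\Gamma$ with full support, the *speed measure*;
3. an exponent $p\in[1,\infty]$ and a measurable *weight* $w:\Gamma\to(0,\infty)$.

The *state space* $X$ and its associate space $X'$ are defined by
$$\|f\|_X:=\|wf\|_{L^p(m)},\qquad \|f\|_{X'}:=\|f/w\|_{L^{p'}(m)}.$$
We write $\|\cdot\|_q$ for the norm of $L^q(m)$ and put
$$[f]:=\|f\|_X\,\|f\|_{X'},\qquad (u\otimes v)f:=u\int vf\,dm.$$
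For an operator $T$ on $L^2(m)$, the norm $\|T\|_X\in[0,\infty]$ is computed on $X\cap L^2(m)$. If $T$ has a symmetric kernel, then $\|T\|_X=\|T\|_{X'}$.

For open $\Omega\subseteq\Gamma$, let $H^1_c(\Omega)$ consist of the continuous, edgewise $H^1$ functions with compact support in $\Omega$. Put $\mathcal E(f,g):=\int f'g'\,ds$ and $\mathcal E(f):=\mathcal E(f,\bar f)$. The closure of this form defines a self-adjoint operator $G_\Omega=\frac{d}{dm}\frac d{ds}\le0$ on $L^2(\Omega,m)$. We set
$$R_\Omega(\lambda):=(\lambda-G_\Omega)^{-1},\qquad \Lambda(\Omega):=\inf\sigma(-G_\Omega),$$
extend $R_\Omega(\lambda)$ by zero, and omit the index if $\Omega=\Gamma$. For $dm=ds/a$ we have $G=a\frac{d^2}{ds^2}$, with continuity and Kirchhoff conditions in the vertices and Dirichlet (Friedrichs) conditions at the free ends.

We use the following standard facts. The operator $R_\Omega(\lambda)$ has a continuous symmetric kernel $k^\Omega_\lambda$, and $|k_\lambda^\Omega|\le k^\Omega_{\operatorname{Re}\lambda}$ for $\operatorname{Re}\lambda>0$. For $\lambda>0$ the kernel decreases in $\lambda$ and increases in $\Omega$. If $\Omega_n\uparrow\Omega$, the resolvents converge strongly in $L^2$, so that bounds on $X$ pass to the limit by Fatou's lemma. All this includes $\lambda=0$ if $\Lambda(\Omega)>0$.

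We call $G$ *analytic on $X$* if there are $M,\omega>0$ with
$$\|R(\lambda)\|_X\le M/|\lambda|\qquad\text{for }\operatorname{Re}\lambda\ge\omega.\tag{A}$$
For $p<\infty$ this means exactly that $(e^{tG})_{t\ge0}$ extends to an analytic $C_0$-semigroup on $X$. Only strong continuity needs a comment. Fix $0<g\in X\cap L^2$. The functions with $|f|\le cR(\omega)g$ for some $c$ are dense in $X$, and they satisfy $|\lambda R(\lambda)f|\le2cR(\omega)g$ for $\lambda\ge2\omega$. Hence $\lambda R(\lambda)f\to f$ in $X$ by dominated convergence.

We also consider the following conditions, each required for some positive constants:
$$\|R(\lambda)\|_X\le N/\lambda\qquad\text{for real }\lambda\ge\omega,\tag{R}$$
$$\|R_\Omega(0)\|_X\le K/\Lambda(\Omega)\qquad\text{for all open }\Omega\text{ with }\Lambda(\Omega)\ge\lambda_0.\tag{D}$$

An *interval* is an open subinterval of an edge. If $J=(x,y)$ is relatively compact in $\Gamma$, we define
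$$\beta(J):=\sup_{r>0}\ r\,m([x+r,y-r]),\qquad \tau(J):=\int_J\frac{(s-x)(y-s)}{y-x}\,dm(s).$$
Both increase with $J$. By Lemma A.3, $\beta(J)$ is comparable to the $L^2$-norm of $R_J(0)$, while $\tau(J)$ is its trace, and $\beta\le2\tau$. We say that $\Gamma$ has *no short edges* if $\beta(e)$ is bounded away from zero on the edges $e$ joining two vertices. Every finite graph has this property.

A *star* consists of a point $z\in\Gamma$, its centre, and one interval $J_i$ issuing from $z$ in each direction. In particular, intervals are stars. The *tent* of a relatively compact star is the continuous function $h$ with $h(z)=1$ which is affine on each $J_i$ and vanishes outside the star. We have $\mathcal E(h)=\sum_i|J_i|^{-1}$, and we put
$$\beta(h):=\max_i\beta(J_i),\qquad\tau(h):=\max_i\tau(J_i).$$

**Lemma 2.2.** *Let $S$ be a star with centre $z$ and let $S_0:=S\setminus\{z\}$. For $\operatorname{Re}\lambda>0$ put $d(\lambda):=1/k^S_\lambda(z,z)$ and $\psi^\lambda:=d(\lambda)k_\lambda^S(\cdot,z)$. Then*
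$$R_S(\lambda)=R_{S_0}(\lambda)+\frac{\psi^\lambda\otimes\psi^\lambda}{d(\lambda)},\qquad \psi^\lambda=\psi^\mu+(\mu-\lambda)R_{S_0}(\lambda)\psi^\mu.\tag{2.1}$$
*For real $\lambda$, the function $\psi^\lambda\ge0$ decreases and $d(\lambda)$ increases in $\lambda$. If $S$ is relatively compact with tent $h$, then $\lambda=0$ is allowed, $\psi^0=h$, and for $\lambda\ge0$*
$$e^{-\lambda\tau(h)}h\le\psi^\lambda\le h,\qquad \mathcal E(h)+\lambda\|\psi^\lambda\|_2^2\le d(\lambda)\le\mathcal E(h)+\lambda\|h\|_2^2.\tag{2.2}$$
*For a relatively compact interval $J$,*
$$\|R_J(0)\|_X\le4\sup\{[h]/\mathcal E(h):\ h\text{ a tent with }\{h>0\}=J\}.\tag{2.3}$$

*Proof.* The function $\psi^\lambda$ solves $\psi''=\lambda\psi m$ on $S_0$ and equals $1$ at $z$. Thus (2.1) follows from uniqueness for the Dirichlet problem on $S_0$. For real $\lambda$, the function $\psi^\lambda$ minimizes $\mathcal E(f)+\lambda\|f\|_2^2$ subject to $f(z)=1$, and the minimum is $d(\lambda)$. This and (2.1) give the monotonicity and the bounds for $d(\lambda)$.

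On a leg $J=(x,z)$ we have $\psi^\lambda=\phi_\lambda/\phi_\lambda(z)$, with $\phi_\lambda$ as in Lemma A.3. Since $\phi_\lambda(s)\ge s-x$ and $\phi_\lambda(z)\le|J|e^{\lambda\tau(J)}$, we obtain (2.2).

Finally, $k_0^J(s,s')=h(s)h(s')/\mathcal E(h)$ whenever $s\le z\le s'$ and $h$ is the tent of $J$ with centre $z$. So (2.3) follows from Lemma A.2. ∎

### 2.2. The main result

**Theorem 2.3.** *Let Assumption 2.1 hold.*

**(i)** *If $\Gamma$ has no short edges, in particular if $\Gamma$ is finite, the following are equivalent.*

- (a) *$G$ is analytic on $X$.*
- (b) *There are $K,\delta>0$ such that every tent $h$ with $\beta(h)\le\delta$ satisfies*
$$\|h\|_X\,\|h\|_{X'}\le K\big(\|h\|_2^2+\beta(h)\,\mathcal E(h)\big).\tag{T$_\beta$}$$
- (c) *Conditions* (R) *and* (D) *hold.*

*Moreover,* (R) *alone is equivalent to the condition* (T$_\tau$) *obtained from* (b) *by replacing $\beta$ with $\tau$.*

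**(ii)** *On every graph,* (c) *implies* (a). *If $\Gamma$ is a tree and $p\in\{1,\infty\}$, the two are equivalent.*

We divide the proof into four parts. The first shows (c)⇒(a), the second characterizes (R), the third shows (b)⇒(c), and the fourth proves the necessity statements. We begin with the upper bound for the complex resolvent.

**Lemma 2.4.** *Let $U\subseteq\Gamma$ be open and relatively compact, $0<\varepsilon\le1$, and $\lambda=\sigma+i\xi$ with $0<2\sigma\le|\xi|$. For $g\in L^2(m)$ put*
$$f:=R_U(\lambda)g,\qquad \mu:=\varepsilon|\xi|/16,\qquad u:=R_U(\mu)(|g|+\mu|f|).$$
*Then the open set $\Omega:=\{|f|>\varepsilon u\}$ satisfies $\Lambda(\Omega)\ge\varepsilon|\xi|/20$, and*
$$|f|\le\varepsilon u+R_\Omega(0)(|g|+\varepsilon\mu u).\tag{2.4}$$

*Proof.* Put $F:=|f|$. From $f=R_U(\lambda+\mu)(g+\mu f)$ we get $F\le u$. On $\Omega$ the function $f$ has no zeros, and we write $f'/f=\eta+i\theta$ with $\eta,\theta$ real. We choose two test functions in
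$$\mathcal E(f,\varphi)+\lambda\int f\varphi\,dm=\int g\varphi\,dm .$$

First let $0\le v\in H_c^1(\Omega)$ and $\varphi=v\bar f/F$. Then $f'\varphi'=(F'+i\theta F)(v'-i\theta v)$, and the real part gives
$$\mathcal E(F,v)+\int\theta^2Fv\,ds\le\int|g|v\,dm.\tag{2.5}$$

Next let $v\in H^1_c(\Omega)$ be real and $\varphi=v^2/f$. Then
$$\mathcal E(v)-\int(v'-\eta v-i\theta v)^2ds+\lambda\|v\|_2^2=\int\frac gf\,v^2\,dm.$$
Put
$$A:=\int(v'-\eta v)^2ds,\qquad B:=\int\theta^2v^2ds+\int\frac{|g|}Fv^2dm.$$
The real part gives $A\le\mathcal E(v)+\sigma\|v\|_2^2+B$. The imaginary part gives $|\xi|\,\|v\|_2^2\le A+B$. Therefore
$$\tfrac12|\xi|\,\|v\|_2^2\le\mathcal E(v)+2B.\tag{2.6}$$

To estimate $B$, put $r:=2u-F$, so that $u\le r\le2u$. The equation for $u$ and (2.5) imply, for $0\le\varphi\in H^1_c(\Omega)$,
$$\mathcal E(r,\varphi)+\mu\int r\varphi\,dm\ge\int\theta^2F\varphi\,ds+\int|g|\varphi\,dm.$$
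Take $\varphi=v^2/r$. On $\Omega$ we have $r>0$ and $F/r\ge\varepsilon/2$. Moreover,
$$\mathcal E(r,v^2/r)=\mathcal E(v)-\int(v'-vr'/r)^2ds\le\mathcal E(v).$$
Hence $\frac\varepsilon2B\le\mathcal E(v)+\mu\|v\|_2^2$. Inserting this in (2.6) yields $\frac14|\xi|\,\|v\|_2^2\le\frac5\varepsilon\mathcal E(v)$, which is the bound for $\Lambda(\Omega)$.

Finally, $\zeta:=(F-\varepsilon u)^+$ lies in the form domain of $G_\Omega$, being the limit of $(\zeta-\frac1n)^+\in H^1_c(\Omega)$. By (2.5) and the equation for $u$,
$$\mathcal E(\zeta,v)\le\int(|g|+\varepsilon\mu u)v\,dm\qquad\text{for }0\le v\in H_c^1(\Omega).$$
The weak maximum principle gives (2.4). ∎

*Proof of Theorem 2.3, 1st part.* Let $\Gamma$ be arbitrary and assume (R) and (D), with $N\ge1$. Put $\varepsilon:=1/(2N(1+2K))$. Let $\lambda=\sigma+i\xi$ with $\sigma\ge10\max\{\omega,\lambda_0\}/\varepsilon$. If $|\xi|\le2\sigma$, then $\|R(\lambda)\|_X\le N/\sigma\le3N/|\lambda|$.

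Otherwise we apply Lemma 2.4 to $g\in X\cap L^2$. We have $f\in X$, because $|f|\le R(\sigma)|g|$. Since $\mu\ge\omega$ and $\Lambda(\Omega)\ge\lambda_0$, we obtain
$$\|u\|_X\le N\big(\|g\|_X/\mu+\|f\|_X\big),\qquad \|f\|_X\le\varepsilon(1+2K)\|u\|_X+\frac{20K}{\varepsilon|\xi|}\|g\|_X.$$
By the choice of $\varepsilon$, this gives $\|f\|_X\le C\|g\|_X/|\xi|$ with $C=C(N,K)$. Letting $U\uparrow\Gamma$ proves (A). ∎

The next lemma passes from stars to their union.

**Lemma 2.5.** *Let $U\subseteq\Gamma$ be open, and let $Z\subset U$ be locally finite in $U$ and contain all vertices lying in $U$. Assume that every component of $U\setminus Z$, called a cell, has an end in $Z$. Let $S_z$ be the star formed by $z\in Z$ and its adjacent cells. Suppose that, for some $\mu>0$ and $N\ge1$,*

- *$\tau(J)\ge1/\mu$ for every cell $J$ with both ends in $Z$,*
- *$\|R_{S_z}(\mu)\|_X\le N/\mu$ for every $z\in Z$.*

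*Then $\|R_U(\lambda)\|_X\le85N^2/\lambda$ for $\lambda=17N\mu$.*

*Proof.* Let $\psi_z^\lambda$ and $d_z(\lambda)$ belong to $S_z$ as in Lemma 2.2. Each point lies in at most two stars. Hence, by (2.1),
$$T:=\sum_{z\in Z}\frac{\psi_z^\mu\otimes\psi_z^\mu}{d_z(\mu)}\quad\text{satisfies}\quad\|T\|_X\le\frac{2N}\mu .$$
Also $\|R_{U\setminus Z}(\lambda)\|_X\le N/\mu$.

Let $J=(z,z')$ be a cell with both ends in $Z$ and with Dirichlet eigenvalues $\lambda_k$. Put $c_J(\lambda):=1/\phi_\lambda(z')$, with $\phi_\lambda$ as in Lemma A.3. We have
$$\vartheta:=\sum_k\frac1{\mu+\lambda_k}\ge\frac{\tau(J)}{1+\mu\tau(J)}\ge\frac1{2\mu}.$$
The product formula in Lemma A.3 gives $c_J(\mu)/c_J(\lambda)\ge(\lambda-\mu)\vartheta$. The Wronskian of $\psi_z^\mu$ and $\psi_{z'}^\mu$ on $J$ is $c_J(\mu)$. Thus $\psi_z^\mu(s)\psi^\mu_{z'}(s)=c_J(\mu)k^J_\mu(s,s)$, and this has integral $c_J(\mu)\vartheta$. Consequently,
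$$c_J(\lambda)\le\kappa\int_J\psi_z^\mu\psi_{z'}^\mu\,dm,\qquad\kappa:=\frac{4\mu^2}{\lambda-\mu}\le\frac\mu{4N}.\tag{2.7}$$

Suppose first that $Z$ is finite. The Gram matrix of the functions $\psi_z^\lambda$ for the form of $\lambda-G_U$ is $D-C$. Here $D=\operatorname{diag}(d_z(\lambda))$, and $C_{zz'}$ is the sum of $c_J(\lambda)$ over the cells joining $z$ and $z'$. This matrix is positive definite and $C$ has nonnegative entries. Hence its inverse is $\sum_{n\ge0}(D^{-1}C)^nD^{-1}$. Using (2.7) and monotonicity in $\lambda$, we obtain, in the sense of kernels,
$$R_U(\lambda)-R_{U\setminus Z}(\lambda)=\sum_{z,z'}\big((D-C)^{-1}\big)_{zz'}\,\psi_z^\lambda\otimes\psi_{z'}^\lambda\le\sum_{n\ge0}\kappa^nT^{n+1}.$$
Since $\kappa\|T\|_X\le\frac12$, it follows that $\|R_U(\lambda)\|_X\le5N/\mu=85N^2/\lambda$.

For infinite $Z$, apply this argument to $U\setminus(Z\setminus Z_n)$ with finite sets $Z_n\uparrow Z$. ∎

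*Proof of Theorem 2.3, 2nd part.* Assume (R). Let $h$ be a tent with $\lambda:=1/\tau(h)\ge\omega$. By (2.1) and (2.2),
$$[h]\le e^2[\psi^\lambda]\le e^2N\,d(\lambda)/\lambda\le e^2N\big(\|h\|_2^2+\tau(h)\mathcal E(h)\big).$$
This is (T$_\tau$).

Conversely, assume (T$_\tau$) with $K\ge1$, and let $\Gamma$ have no short edges. Every tent of an interval $J$ satisfies $\|h\|_2^2\le\mathcal E(h)/\Lambda(J)\le\tau(J)\mathcal E(h)$. So (2.3) gives
$$\|R_J(0)\|_X\le8K\tau(J)\qquad\text{if }\tau(J)\le\delta.$$
Now let $S$ be a star whose tent satisfies $\tau(h)\le1/\mu\le\delta$. By (2.1) and (2.2),
$$\|R_S(\mu)\|_X\le\frac{8K}\mu+\frac{e^2[h]}{\mathcal E(h)+\mu\|h\|_2^2}\le\frac{16K}\mu.\tag{2.8}$$

Let $U$ be any relatively compact star. Starting from the centre, divide each leg into cells with $\tau=1/\mu$, followed by one last cell with $\tau\le1/\mu$. This is possible because $\tau$ depends continuously on the endpoints. The procedure terminates because $\tau(J)\le|J|\,m(J)$. By (2.8) and Lemma 2.5, there are $N',\omega'$ independent of $U$ such that
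$$\|R_U(\lambda)\|_X\le N'/\lambda\qquad\text{for }\lambda\ge\omega'.$$
By exhaustion this holds for all stars.

We now apply Lemma 2.5 a second time, with $U=\Gamma$ and $Z$ the set of vertices. As there are no short edges, its hypotheses hold for all large $\mu$. This proves (R). ∎

*Proof of Theorem 2.3, 3rd part.* Assume (b), and let $\Gamma$ have no short edges. Since $\beta\le2\tau$, condition (T$_\tau$) holds, and hence so does (R).

Let $\Lambda(\Omega)\ge\lambda_0$. Every relatively compact interval $J\subseteq\Omega$ has $\beta(J)\le2/\Lambda(\Omega)$. If $\lambda_0$ is large, $\Omega$ therefore contains no edge joining two vertices, so its components are stars. Moreover, (T$_\beta$) then applies to all tents with $\{h>0\}\subseteq\Omega$ and gives
$$[h]/\mathcal E(h)\le3K/\Lambda(\Omega).$$
By (2.3) and (2.1), every relatively compact star $S\subseteq\Omega$ satisfies $\|R_S(0)\|_X\le15K/\Lambda(\Omega)$. Exhausting the components of $\Omega$ proves (D). ∎

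For necessity we need the lower bound.

**Lemma 2.6.** *Let $\Omega$ be open, connected and relatively compact, and assume that it contains no cycle. Let $\omega>0$, $L:=\omega+\Lambda(\Omega)$ and $\xi\in\mathbb R$. Then*
$$|k^\Omega_{\omega+i\xi}(x,y)|\ge k^\Omega_{\omega+\xi^2/L}(x,y)\qquad\text{for all }x,y\in\Omega.$$

*Proof.* Put $\mu:=\xi^2/L$. For $t\ge L$,
$$\operatorname{Re}\frac1{t+i\xi}\ge\frac1{t+\mu},\qquad \operatorname{Re}\frac{i\xi t}{t+i\xi}\le\frac{\mu t}{t+\mu}.\tag{2.9}$$
By the spectral theorem, $k^\Omega_{\omega+\zeta}(x,x)=\int(t+\zeta)^{-1}d\nu(t)$ with a positive measure $\nu$ on $[L,\infty)$. The first inequality in (2.9) thus settles the case $x=y$.

Let $z$ be an interior point of the arc from $x$ to $y$ which is not a vertex. Let $\Omega_z$ be the component of $\Omega\setminus\{z\}$ containing $y$. Denote by $u_z^\lambda$ the solution of $u''=\lambda um$ on $\Omega_z$, with the vertex conditions, which is $1$ at $z$ and $0$ on the rest of the boundary. Put $M_z(\lambda):=-(u_z^\lambda)'(z+)$, the derivative being taken towards $y$.

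On $\Omega_z$ we have $k^\Omega_\lambda(x,\cdot)=k^\Omega_\lambda(x,z)u_z^\lambda$. Differentiating at $z$ and integrating along the arc gives
$$k^\Omega_\lambda(x,y)=k^\Omega_\lambda(x,x)\exp\Big(-\int_x^yM_z(\lambda)\,dz\Big).\tag{2.10}$$
Next, $u_z^{\omega+\zeta}=u_z^\omega-\zeta R_{\Omega_z}(\omega+\zeta)u_z^\omega$. By Green's formula,
$$M_z(\omega+\zeta)-M_z(\omega)=\zeta\int_{\Omega_z}u_z^{\omega+\zeta}u_z^\omega\,dm=\int\frac{\zeta t}{t+\zeta}\,d\nu_z(t).$$
Here $\nu_z$ is the spectral measure of $\omega-G_{\Omega_z}$ for the vector $u_z^\omega$. It is supported in $[L,\infty)$ and has mass at most $m(\Omega)$. Comparison with a function in $H^1_c(\Omega)$ equal to $1$ on the arc bounds $M_z(\omega)$ uniformly in $z$. So the integrand in (2.10) is bounded.

The second inequality in (2.9) gives $\operatorname{Re}M_z(\omega+i\xi)\le M_z(\omega+\mu)$. The claim now follows from (2.10). ∎

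*Proof of Theorem 2.3, 4th part.* Assume (A). Then (R) is clear. All our conditions are symmetric in $X$ and $X'$, so we may assume $p<\infty$.

For finite $E\subset\Gamma$ and $n\in\mathbb N$, consider the form $\mathcal E(f)+n\sum_{z\in E}|f(z)|^2$. Its semigroup is positive and dominated by $e^{tG}$. By generalized dominated convergence it is a $C_0$-semigroup on $X$. The $\ell^p$-direct sum of all these semigroups is dominated by a direct sum of copies of $e^{tG}$. Hence it is analytic by Theorem A.1, and the summands satisfy (A) with common constants.

As $n\to\infty$, the resolvents converge strongly in $L^2$ to $R_{\Gamma\setminus E}(\lambda)$. Taking $E=\partial\Omega$, we find $M,\omega>0$ such that
$$\|R_\Omega(\omega+i\xi)\|_X\le M/\xi\qquad(\xi>0)\tag{2.11}$$
for all open $\Omega$ with finite boundary.

Let $\Omega$ be relatively compact, and suppose that either

- $\Omega$ is a star, or
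- $\Gamma$ is a tree, $p=1$ and $\Omega$ is open and connected.

We claim that the operator with kernel $|k^\Omega_{\omega+i\xi}|$ has norm at most $6M/\xi$. In the second case, taking the modulus does not change the norm. In the first case we use (2.1). By (2.11) and Lemma A.2, the modulus of the first summand has norm at most $4M/\xi$. The second summand has rank one and, by (2.11), norm at most $2M/\xi$. Its modulus has the same norm. This proves the claim.

Put $L:=\omega+\Lambda(\Omega)$, $\xi:=L/(12M)$ and $\mu:=\xi^2/L$. Lemma 2.6 yields $\mu\|R_\Omega(\omega+\mu)\|_X\le\frac12$. Since $R_\Omega(\omega)=\sum_{n\ge0}\mu^nR_\Omega(\omega+\mu)^{n+1}$, we obtain
$$\|R_\Omega(\omega)\|_X\le\frac{K_0}{\omega+\Lambda(\Omega)}=K_0\|R_\Omega(\omega)\|_{L^2},\qquad K_0:=144M^2.\tag{2.12}$$
If $\Lambda(\Omega)\ge2K_0\omega$, a second Neumann series gives
$$\|R_\Omega(0)\|_X\le2K_0/\Lambda(\Omega)\le1/\omega.\tag{2.13}$$
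For trees, exhaustion of each component now gives (D). This completes the proof of (ii).

Finally, let $h$ be the tent of a star $S$, with $\beta(h)\le1/(8K_0\omega)$. By Lemma A.3, $\Lambda(S_0)\ge1/(4\beta(h))$, so (2.13) applies to each leg. From $h=\psi^\omega+\omega R_{S_0}(0)\psi^\omega$ we get $[h]\le4[\psi^\omega]$. By (2.12) and (2.1),
$$\frac{[\psi^\omega]}{d(\omega)}\le K_0\|R_S(\omega)\|_{L^2}\le K_0\Big(4\beta(h)+\frac{\|h\|_2^2}{d(\omega)}\Big).$$
Together with (2.2), this gives
$$[h]\le4K_0\Big(\big(1+4\omega\beta(h)\big)\|h\|_2^2+4\beta(h)\mathcal E(h)\Big),$$
which implies (b). ∎

**Remark 2.7.** (i) For $\Gamma=\mathbb R$ and $dm=ds$, condition (T$_\beta$) is Muckenhoupt's condition $[\mathbf 1_J]\le C|J|$ on short intervals. Indeed, $h\le\mathbf 1_J$ and $\|h\|_2^2=|J|/3$ give one implication. Symmetric tents over the doubled interval give the other.

(ii) On graphs without short edges, the real resolvent estimate and analyticity are governed by the same inequality. The first uses the trace of the local Green operators, the second their norm.

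(iii) Theorem 2.3 does not determine the optimal angle, and it does not characterize generation of non-analytic semigroups. In the presence of short edges we prove necessity of (D) only for trees and $p\in\{1,\infty\}$.

## 3. Applications to diffusion on metric graphs

### 3.1. Introduction

Consider on each edge the equation
$$\rho\,\partial_tu=\partial_x(\varkappa\,\partial_xu),\qquad\rho,\varkappa>0\ \text{a.e.},\qquad\rho,\,1/\varkappa\in L^1_{\rm loc}(\Gamma),$$
with continuity and balance of fluxes in the vertices. This is the setting of Section 2 with $ds=dx/\varkappa$ and $dm=\rho\,dx$. On an interval it includes every operator $af''+bf'$ with $a>0$, $b$ real and $1/a,\,b/a\in L^1_{\rm loc}$: take $\varkappa=\exp\int b/a$ and $\rho=\varkappa/a$. The space $L^p(v\,dx)$ corresponds to $w=(v/\rho)^{1/p}$.

**Corollary 3.1.** *Let $\Gamma$ have no short edges. Analyticity on $X$ is preserved if $\rho$, $\varkappa$ and $w$ are multiplied by positive measurable functions which are bounded and bounded away from zero.*

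*Proof.* The coordinate $s$ changes in a bi-Lipschitz way. Hence corresponding tents are pointwise comparable, and all terms in (T$_\beta$) change by bounded factors. For $\beta$ this follows from Lemma A.3, which also shows that no short edges arise. ∎

### 3.2. Standard conditions

For $X=L^1(m)$, or equivalently $X=L^\infty$, condition (R) always holds because the semigroup is sub-Markovian. The function $R_\Omega(0)\mathbf 1$ is the mean exit time from $\Omega$.

**Corollary 3.2.** *If $\Gamma$ has no short edges, then $G$ is analytic on $L^1(m)$ if and only if there are $K,\delta>0$ such that*
$$\tau(J)\le K\beta(J)\quad\text{for all relatively compact intervals }J\text{ with }\beta(J)\le\delta.\tag{3.1}$$
*If $\Gamma$ is an arbitrary tree, then $G$ is analytic on $L^1(m)$ if and only if there are $K,\lambda_0>0$ such that*
$$\Lambda(\Omega)\cdot\sup_\Omega R_\Omega(0)\mathbf 1\le K\quad\text{for all open }\Omega\text{ with }\Lambda(\Omega)\ge\lambda_0.$$
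*The latter condition is sufficient on every graph.*

*Proof.* The last two assertions are Theorem 2.3(ii). For a tent we have
$$\|h\|_1\|h\|_\infty=\|h\|_2^2+\int h(1-h)\,dm=\|h\|_2^2+\sum_i\frac{\tau(J_i)}{|J_i|},$$
so (3.1) implies (T$_\beta$). Conversely, if $z$ is the midpoint of $J$, then $k_0^J(s,s)\le2k^J_0(z,s)$. For small $\beta(J)$, condition (D) and Lemma A.3 therefore give $\tau(J)\le2K/\Lambda(J)\le8K\beta(J)$. ∎

**Example 3.3.** Let $\Gamma=(0,1)$, with an auxiliary vertex, and let $dm=ds/a$ with $a>0$ continuous. The Ventcel semigroup on $C[0,1]$ fixes the affine functions. On the complementary subspace $C_0(0,1)$ its resolvent has kernel $k_\lambda$, and hence the same norm as on $L^\infty$. Since $\tau(J)\le\int_Jd_J\,dm\le2\tau(J)$, we obtain criterion (1.1). Intervals containing the auxiliary vertex are included, by the last step of the preceding proof.

(i) For $a(s)=s^\alpha$ the semigroup is analytic for every $\alpha\in\mathbb R$. Let $J=(x,y)$. If $\alpha<2$, both $\tau(J)$ and $\beta(J)$ are comparable to $|J|^2y^{-\alpha}$. If $\alpha\ge2$, smallness of $\beta(J)$ forces $y\le2x$, and then $a$ is comparable to a constant on $J$.

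(ii) For $a(s)=s^2\log^\gamma(e/s)$ it is analytic if and only if $\gamma\le0$. For $\gamma\le0$ we argue as for $\alpha\ge2$. For $\gamma>0$ and $J_n=(e^{-2n},e^{-n})$ we have $\beta(J_n)\asymp n^{-\gamma}$ and $\tau(J_n)\asymp n^{1-\gamma}$, so (3.1) fails.

### 3.3. $\delta$-type conditions

Let $\Gamma$ be finite and let $q$ be a real Radon measure such that $\mathcal E_q(f):=\mathcal E(f)+\int|f|^2dq$ is bounded below on $H_c^1(\Gamma)$. This describes potentials and, through atoms of $q$, $\delta$-type conditions.

Let $\nu$ be the bottom of the spectrum. Let $u>0$ be a weak solution of $-u''+uq=\nu um$, obtained as a limit of normalized ground states along an exhaustion. Then
$$\mathcal E_q(uf)-\nu\|uf\|_2^2=\int u^2|f'|^2ds .$$
Thus Theorem 2.3(i) decides analyticity on $X$ in this case too. It is applied to the length element $u^{-2}ds$, the speed measure $u^2m$ and the weight $wu^{1-2/p}$.

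### 3.4. Generalized node conditions

Let $\Gamma$ be finite, and assume that $m$ does not charge the vertices. For a function $f$ defined edgewise, let $\gamma f\in\mathbb C^n$ list its values at the $n$ attached ends. Given a subspace $Y\subseteq\mathbb C^n$ and $W\in\mathcal L(Y)$, let $-G_{Y,W}$ be associated with the form
$$\mathcal E(f)+\langle W\gamma f,\gamma f\rangle,\qquad\gamma f\in Y,$$
with the same conditions at the free ends as before. These are the vertex conditions of [EK, Sect. 3]. In general the semigroup is neither symmetric nor positive.

**Corollary 3.4.** *For every $Y$ and $W$, the resolvent of $G_{Y,W}$ satisfies* (A) *on $L^p(m)$ for $1<p<\infty$. It does so on $L^1(m)$, or on $L^\infty$, if and only if* (3.1) *holds.*

*Proof.* Let $R_0(\lambda)$ be the resolvent with Dirichlet conditions at all ends. For the $i$-th end, let $\psi_i^\lambda$ and $d_i(\lambda)$ be as in Lemma 2.2, for the one-legged star formed by this end and its edge. Put
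$$\Psi_\lambda y:=\sum_iy_i\psi_i^\lambda,\qquad D=D(\lambda):=\operatorname{diag}(d_i(\lambda)),$$
and let $P$ be the orthogonal projection onto $Y$. Green's formula gives
$$R_{Y,W}(\lambda)=R_0(\lambda)+\sum_{i,j}Q_{ij}\,\psi_i^\lambda\otimes\psi_j^\lambda,\qquad Q=Q(\lambda):=\big(P(D-C+W)|_Y\big)^{-1}P.\tag{3.2}$$
Here $C$ contains the numbers $c_e(\lambda)$ from the proof of Lemma 2.5. By Lemma A.3 they are bounded for $\operatorname{Re}\lambda>0$.

Put $r:=|\lambda|$. We have $1/d_i(\lambda)=\int(t+\lambda)^{-1}d\nu_i(t)$ with positive measures $\nu_i$ on $[0,\infty)$. Hence $|d_i(\lambda)|\asymp d_i(r)\to\infty$ as $r\to\infty$, and $\arg d_i(\lambda)$ lies between $0$ and $\arg\lambda$.

Let $Q_0:=(PD|_Y)^{-1}P$. We show that $Q_0D$ is uniformly bounded, following Stewart [Sw]. After multiplying $D$ by a scalar, we may assume $|\arg d_i|\le\pi/4$. If the claim failed, there would be such matrices $D^{(k)}$ and vectors $x^{(k)}\to0$ and $Y\ni y^{(k)}\to y\ne0$ with $D^{(k)}(y^{(k)}-x^{(k)})\perp Y$. In particular,
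$$\sum_id_i^{(k)}\big(y_i^{(k)}-x_i^{(k)}\big)\bar y_i=0.$$
For large $k$, every term with $y_i\neq0$ has positive real part. This is a contradiction.

Taking adjoints shows that $DQ_0$ is bounded too. Moreover, $Q_0\to0$ as $r\to\infty$. By a Neumann series, $Q$ exists for large $r$, and $QD$ and $DQ$ are bounded. Consequently,
$$|Q_{ij}|\le c\,d_i(r)^{-1/p}d_j(r)^{-1/p'}.\tag{3.3}$$

The resolvent $R_0$ satisfies (A) for $1<p<\infty$ by [St, Ch. III]. For $p\in\{1,\infty\}$ it does so exactly under (3.1), by Corollary 3.2 and its proof applied to each open edge.

Suppose that $R_0$ satisfies (A) on $L^p(m)$. We have $0\le\psi_i^r\le1$, and integration of the differential equation gives $\|\psi_i^r\|_1\le d_i(r)/r$. By (2.1),
$$\|\psi_i^\lambda\|_q\le c\,(d_i(r)/r)^{1/q}\qquad\text{for }q\in\{p,p'\}.$$
Now (3.2) and (3.3) give (A) for $R_{Y,W}$.

Conversely, suppose that $R_{Y,W}$ satisfies (A) on $L^\infty$. The case of $L^1$ reduces to this one on replacing $W$ with $W^*$. The resolvent identity gives, for $y\in Y$,
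$$\Psi_\lambda y=\big(I+(r-\lambda)R_{Y,W}(\lambda)\big)\,\Psi_r\,Q(r)\big(D(\lambda)-C(\lambda)+W\big)y.$$
Since $Q(r)D(r)$ and $D(r)^{-1}D(\lambda)$ are bounded, $\Psi_\lambda:Y\to L^\infty$ is uniformly bounded for large $\operatorname{Re}\lambda$. Hence
$$R_0(\lambda)=R_{Y,W}(\lambda)-\Psi_\lambda\gamma R_{Y,W}(\lambda)$$
satisfies (A) on $L^\infty$, and (3.1) follows. ∎

## Appendix A

### A.1. Domination of semigroups

**Theorem A.1** (Glück [Gl]). *Let $(S(t))_{t\ge0}$ and $(T(t))_{t\ge0}$ be $C_0$-semigroups on a complex Banach lattice with $0\le S(t)\le T(t)$ for all $t\ge0$. If $(T(t))_{t\ge0}$ is analytic, then so is $(S(t))_{t\ge0}$.*

### A.2. Two auxiliary results

The first is a form of the weighted Hardy inequality [Mu].

**Lemma A.2.** *Let $T$ have kernel $\phi(\min\{x,y\})\,\psi(\max\{x,y\})$ on an interval $J$, where $\phi,\psi$ are continuous complex functions. Let $|T|$ be the operator given by the modulus of this kernel, and put*
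$$B:=\sup_{z\in J}\max\big\{\|\phi\mathbf 1_{\le z}\|_X\|\psi\mathbf 1_{\ge z}\|_{X'},\ \|\phi\mathbf 1_{\le z}\|_{X'}\|\psi\mathbf 1_{\ge z}\|_X\big\}.$$
*Then $B\le\|T\|_X\le\||T|\|_X\le4B$.*

*Proof.* The two products are the norms of the rank one operators $\mathbf 1_{\le z}T\mathbf 1_{\ge z}$ and $\mathbf 1_{\ge z}T\mathbf 1_{\le z}$. This gives the first inequality. By Hardy's inequality, each triangular part of $|T|$ has norm at most $p^{1/p}(p')^{1/p'}B\le2B$. For $p\in\{1,\infty\}$ the bound is $B$. ∎

The second collects classical facts on strings; see [KK].

**Lemma A.3.** *Let $J=(x,y)$ be a relatively compact interval, and let $\lambda_k$ be the eigenvalues of $-G_J$. Let $\phi_\lambda$ solve $\phi''=\lambda\phi m$ on $J$ with $\phi_\lambda(x)=0$ and $\phi_\lambda'(x+)=1$. Then, for $\lambda\in\mathbb C$ and $\mu\ge0$,*
$$\phi_\lambda(y)=|J|\prod_k\Big(1+\frac\lambda{\lambda_k}\Big),\qquad\sum_k\frac1{\mu+\lambda_k}=\int_Jk^J_\mu(s,s)\,dm(s).$$
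*In particular, $1/\Lambda(J)\le\sum_k1/\lambda_k=\tau(J)$. Moreover,*
$$\tfrac12\beta(J)\le1/\Lambda(J)\le4\beta(J).$$

*Proof.* The identities are the Hadamard factorization of an entire function of order at most $\frac12$, and Mercer's theorem. For the lower bound, test the form with $\min\{1,d_J/r\}$, whose energy is $2/r$. For the upper bound, apply Hardy's inequality with $p=2$ on each half of $J$. ∎
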